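# Higher ramification and the local converse theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi$ be an irreducible cuspidal representation of $\mathrm{GL}_n(F)$, where $F$ is a non-Archimedean local field. We show that the restriction of its Langlands parameter to the ramification group $\mathcal W_F^{4n^2}$ is determined by the local constants of the pairs $(\pi,\check\tau)$, where $\tau$ runs over the representations of smaller degree nearest to $\pi$. These $\tau$ all have one degree, a proper divisor of $n$. For prime $n$, they are characters. The ramification group depends neither on the conductor of $\pi$ nor on the residual characteristic. If one admits tame base field extensions of degree prime to $n$, then twists of degree properly dividing $n$ determine $\pi$ completely.

**1.** Let $F$ be a non-Archimedean local field with Weil group $\mathcal W_F$. The Langlands correspondence $\pi\mapsto{}^L\pi$ is characterized by local constants of pairs. Henniart [17] showed that a cuspidal representation $\pi$ of $\mathrm{GL}_n(F)$ is determined by the constants $\varepsilon(\pi\times\tau)$, for cuspidal $\tau$ of degree $\mathrm{gr}(\tau)<n$. Chai [13] and Jacquet–Liu [18] proved Jacquet's conjecture that degrees at most $[n/2]$ suffice. That bound cannot be lowered in general [3], [1].

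Bushnell and Henniart [9] showed that the correspondence respects a finer structure. The restrictions of ${}^L\pi$ to the ramification groups $\mathcal W_F^x$ correspond to the truncations of the simple character in $\pi$. Their argument uses only the exponents of the local constants, which measure distances between representations. We ask here which constants are needed to *identify* these restrictions. Far fewer are needed than the converse theorem suggests.

**2.** Let $\mathbb A$ be the ultrametric pairing of [9] on cuspidal representations. It gives the normalized level above which two simple characters agree. For $\pi$ of degree $n\ge2$, put
$$\delta(\pi)=\min\{\mathbb A(\pi,\tau):\mathrm{gr}(\tau)<n\}.$$
A *neighbour* of $\pi$ is a cuspidal representation $\tau$, of least possible degree, at which this minimum is attained. That degree is a proper divisor of $n$, and it can be read from a simple stratum of $\pi$ (1.3).

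The Higher Ramification Theorem of [9] shows that the same notion arises on the Galois side, on replacing $\mathbb A$ by
$$\Delta(\sigma,\tau)=\inf\{x>0:\mathrm{Hom}_{\mathcal W_F^x}(\sigma,\tau)\neq0\}.$$
So we may also speak of the neighbours of an irreducible representation of $\mathcal W_F$.

**3.** The main result is the following.

**Theorem A.** *Let $\pi,\pi'$ be irreducible cuspidal representations of $\mathrm{GL}_n(F)$, $n\geq 2$. Suppose that*
$$\varepsilon(\pi\times\check\tau)=\varepsilon(\pi'\times\check\tau)$$
*whenever $\tau$ is a neighbour of $\pi$ or of $\pi'$. Then $\pi$ and $\pi'$ have the same neighbours, say of degree $d$, and*
$$\mathbb A(\pi,\pi')\le 4\,(n/d-1).$$
*The representations ${}^L\pi$, ${}^L\pi'$ have equivalent restrictions to $\mathcal W_F^{4n^2/d}$.*

There is no hypothesis on $F$ or on central characters, and the bounds do not involve the conductors. When $d=1$, only Godement–Jacquet constants occur.

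**Corollary.** *Let $\sigma,\sigma'$ be irreducible representations of $\mathcal W_F$ of dimension $n\ge2$. Suppose that $n$ is a prime, or is relatively prime to the Swan exponent of $\sigma$. If $\varepsilon(\chi\otimes\sigma)=\varepsilon(\chi\otimes\sigma')$ for all characters $\chi$, then $\sigma$ and $\sigma'$ are equivalent on $\mathcal W_F^{4n^2}$.*

**4.** A tamely ramified extension $T/F$ rescales the ramification filtration, while the bound in Theorem A stays fixed. This removes the remaining ambiguity. Write $\sigma_T=\sigma|\mathcal W_T$.

**Theorem B.** *Let $\sigma,\sigma'$ be representations of $\mathcal W_F$ of dimension $n\ge2$. Let $T/F$ be a finite tame extension, with $e(T|F)\ge4n^4$, such that $\sigma_T$ and $\sigma'_T$ are irreducible. If $\varepsilon(\sigma_T\otimes\check\tau)=\varepsilon(\sigma'_T\otimes\check\tau)$ for all neighbours $\tau$ of $\sigma_T$ or $\sigma'_T$, then $\sigma$ and $\sigma'$ are equivalent on the wild inertia group.*

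**Theorem C.** *Let $\sigma,\sigma'$ be irreducible representations of $\mathcal W_F$ of dimension $n\ge2$. Suppose that*
$$\varepsilon(\sigma_T\otimes\tau)=\varepsilon(\sigma'_T\otimes\tau)$$
*for all finite tame extensions $T/F$ of degree prime to $n$, and all irreducible representations $\tau$ of $\mathcal W_T$ whose dimension is a proper divisor of $n$. Then $\sigma\cong\sigma'$.*

For prime $n$, Theorem C involves only characters, whereas over $F$ alone one may need twists of degree $[n/2]$ [3]. In the proof, $\sigma_T$ stays irreducible, so no information comes from poles of $L$-functions.

**5.** In Theorem A, twists of degree less than $d$ give no bound on $\mathbb A(\pi,\pi')$ in terms of $n$ alone (6.1). For $d=1$, any such bound must grow at least linearly with $n$ (6.2). All three results are uniqueness theorems: they do not give a closed construction of ${}^L\pi$ from the simple character of $\pi$.

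**6.** Small sets of twists were known to suffice for certain families of small depth. These include the epipelagic representations [7] and the representations of depth zero over a large residue field [25]. They also include the "middle" representations of Luo–Stevens [23] and their generalization by Adrian–Horzepa–Luo [2], where divisors of $n$ already appear. We know of no earlier result like Theorem A for arbitrary depth.

The idea of comparing two representations through one Kirillov function attached to a type is due to Jiang–Nien–Stevens [21]. Their work builds on that of Chen [14] and on the Whittaker functions of [6], [26]. It was pursued, for minimal strata, in [4]. The polynomial expansions of section 2 are those of MacLane's theory of key polynomials [24]. Approximating polynomials were used in the present subject by Zink [28].

**7.** In the essential case, the simple character $\theta$ of $\pi$ is attached to an element $\beta$ generating a field $E$ of degree $n$. We realize $\pi$ and $\pi'$ on the same Kirillov space. The constants attached to neighbours control the Whittaker functions at the points $f(\beta)^{-1}$, where $f$ is the minimal polynomial of an approximant to $\beta$ (section 4). A partial fraction expansion shows that quotients of these $f(\beta)$ generate every sufficiently deep layer of the unit group of $E$ (section 2). The link is a finite-dimensional space of Kirillov functions on which both representations act by characters of a large unit group (section 3). Section 5 treats tame extensions.

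### Background and notation

The field $F$ has residual characteristic $p$, and its residue field $\Bbbk_F$ has $q$ elements. We write $\mathcal P_F$ for the wild inertia group. Representations are smooth and complex, and cuspidal representations are irreducible. We fix a character $\psi$ of $F$, trivial on $\mathfrak p_F$ but not on $\mathfrak o_F$. Over an extension of $F$, we compose $\psi$ with the trace. The symbol $\varepsilon(\pi\times\tau)$ means the function $\varepsilon(\pi\times\tau,s,\psi)$ of $s$.

Let $\varTheta_\pi$ be the endo-class of $\pi$. We use the following facts from [9], sections 3–6, which rest on [10]. There are continuous, strictly increasing, piecewise linear functions $\varPhi_\pi$, $\varSigma_\pi$ such that
$$\frac{\mathrm{sw}(\check\pi\times\tau)}{\mathrm{gr}(\pi)\,\mathrm{gr}(\tau)}=\varPhi_\pi\big(\mathbb A(\pi,\tau)\big)=\varSigma_\pi\big(\Delta({}^L\pi,{}^L\tau)\big).\tag{1}$$
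The slopes of $\varSigma_\pi$ lie between $\mathrm{gr}(\pi)^{-2}$ and $1$. The slope of $\varPhi_\pi$ at $x$ is the inverse of the degree of the truncation of $\varTheta_\pi$ at $x$. One has $\mathbb A(\pi,\tau)=0$ exactly when $\varTheta_\pi=\varTheta_\tau$, that is, when ${}^L\pi$ and ${}^L\tau$ have a common component on $\mathcal P_F$.

## 1. Simple characters and neighbours

We list the parts of the theory of simple characters that are needed, and then identify the neighbours of a representation.

**1.1.** Let $V$ be an $F$-vector space of dimension $n$, let $A=\mathrm{End}_F(V)$ and $G=A^\times$. Let $\mathfrak a$ be a hereditary order in $A$, with radical $\mathfrak p$ and period $e_\mathfrak a$. Put $U^i_\mathfrak a=1+\mathfrak p^i$, and let $v(a)$ be the greatest integer $i$ with $a\in\mathfrak p^i$. For $b\in A$, put $\psi_b(1+a)=\psi(\mathrm{tr}\,ba)$.

Let $[\mathfrak a,m,0,\beta]$ be a simple stratum. Write $r_\beta=-k_0(\beta,\mathfrak a)$, so that $r_\beta=\infty$ for $\beta\in F$. Let $\mathfrak b_\beta$ be the centralizer of $\beta$ in $\mathfrak a$, and $s_\beta$ a tame corestriction relative to $F[\beta]/F$. The following are in [11], section 1.4, (2.2.2), (2.2.3), (2.2.8) and (2.4.1).

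**(S1)** The ratio $r_\beta/e_\mathfrak a$ depends only on the minimal polynomial of $\beta$. If $[F[\beta]:F]=n$ and $v(\beta a-a\beta)\ge i$, then $a\in F[\beta]+\mathfrak p^{i+r_\beta}$.

**(S2)** Suppose $r=r_\beta<m$. Consider the elements $\gamma\in\beta+\mathfrak p^{-r}$ for which $F[\gamma]$ is a field whose multiplicative group normalizes $\mathfrak a$. Those of least degree are the ones for which $[\mathfrak a,m,r,\gamma]$ is simple. We call them the *approximants* of $\beta$. They have smaller degree than $\beta$. For an approximant $\gamma$, there is a simple stratum $[\mathfrak b_\gamma,r,r-1,y]$ with $s_\gamma(\beta-\gamma)\equiv y \pmod{\mathfrak p^{1-r}}$. The fields $F[\gamma,y]$ and $F[\beta]$ have the same ramification index and residue degree over $F$.

**(S3)** Conversely, let $[\mathfrak a,m,r,\gamma]$ be simple with $r\geq 1$ and $[F[\gamma]:F]<n$. Let $c\in\mathfrak p^{-r}$. Suppose $s_\gamma(c)\equiv y\pmod{\mathfrak p^{1-r}}$, where $[\mathfrak b_\gamma,r,r-1,y]$ is simple and $[F[\gamma,y]:F]=n$. Then $[\mathfrak a,m,0,\gamma+c]$ is simple, $\gamma+c$ has degree $n$, and $r_{\gamma+c}=r$.

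**1.2.** Write $H^i(\beta)$, $J^i(\beta)$ for the groups of [11], Chapter 3. Let $\mathcal C(\mathfrak a,i,\beta)$ be the set of simple characters of $H^{i+1}(\beta)$, and let $\theta\in\mathcal C(\mathfrak a,0,\beta)$. When $r=r_\beta$ is finite, put $r_+=[r/2]+1$ and $r_-=[(r+1)/2]$.

**(C1)** Suppose that $E=F[\beta]$ has degree $n$ and that $\gamma$ is an approximant of $\beta$. Then
$$H^1(\beta)=U^1_EH^{r_+}(\beta),\qquad J^1(\beta)=U^1_EJ^{r_-}(\beta),\qquad H^{r_+}(\beta)=H^{r_+}(\gamma).$$
Multiplication by $\psi_{\beta-\gamma}$ is a bijection $\mathcal C(\mathfrak a,r_+-1,\gamma)\to\mathcal C(\mathfrak a,r_+-1,\beta)$. See [11], section 3.1, (3.2.3) and (3.3.18).

**(C2)** Suppose that $E=F[\beta]$ has degree $n$ and $0\le i<\min\{m,r_\beta\}$. The intertwining set of $\theta|H^{i+1}(\beta)$ is compact modulo the centre. It equals $E^\times J^1(\beta)$ if $i<r_\beta/2$. An irreducible representation of $G$ containing $\theta|H^{i+1}(\beta)$ is cuspidal, and contains a simple character extending it. See [11], (3.3.2), (3.3.20) and section 8.1.

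**(C3)** Let $1\le i<\min\{m,r_\beta\}$. Take two characters of $H^i(\beta)$ that agree with $\theta$ on $H^{i+1}(\beta)$, and with each other on $U^i_{\mathfrak b_\beta}$. They are conjugate under an element of $U_\mathfrak a^{r_\beta-i}$ that normalizes $H^i(\beta)$. See [11], (1.4.10) and (3.3.9).

**(C4)** Let $[\mathfrak a,m,i,\gamma]$ and $[\mathfrak a,m,i-1,\alpha]$ be simple, with $1\le i<m$. Suppose that $\theta_0\in\mathcal C(\mathfrak a,i-1,\gamma)$ and $\vartheta\in\mathcal C(\mathfrak a,i-1,\alpha)$ agree on $H^{i+1}(\gamma)=H^{i+1}(\alpha)$. Then $H^i(\gamma)=H^i(\alpha)$ and $\vartheta=\theta_0\psi_c$, for some $c\in\mathfrak p^{-i}$. Moreover $s_\gamma(c)\equiv y\pmod{\mathfrak p^{1-i}}$, where either $y=0$ or $[\mathfrak b_\gamma,i,i-1,y]$ is simple, and $[F[\gamma,y]:F]=[F[\alpha]:F]$. See [11], (3.5.1), (3.5.9), together with [12], section 2, or [27], section 3.

**(C5)** Let $V=\bigoplus V^j$ be a decomposition into $F[\beta]$-subspaces that splits each $\mathfrak a$-lattice. The groups $H^i(\beta)$, $i\geq1$, have Iwahori decompositions relative to it. The character $\theta$ is trivial on the unipotent factors. On $H^1(\beta)\cap\mathrm{Aut}_F(V^j)$ it restricts to its transfer to $V^j$. See [5], section 10.

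**1.3.** Twisting all representations by one character of $F^\times$ changes neither $\mathbb A(\pi,\tau)$ nor $\varepsilon(\pi\times\check\tau)$. Twisting by a sufficiently ramified character adds a large scalar to $\beta$ ([9], 7.4). *We therefore always assume that*
$$\beta\in F^\times U^1_\mathfrak a.\tag{1.3.1}$$
Then either $\beta\in F$ or $r_\beta<m$, and the approximants of $\beta$ also satisfy (1.3.1).

**Lemma.** *Let $\pi$ be cuspidal of degree $n\geq2$.*

1. *If $\deg\varTheta_\pi<n$, then $\delta(\pi)=0$, and the neighbours of $\pi$ have degree $d=\deg\varTheta_\pi$.*
2. *Otherwise, let $\pi$ contain $\theta\in\mathcal C(\mathfrak a,0,\beta)$. Then $\delta(\pi)=r_\beta/e_\mathfrak a$, and the neighbours of $\pi$ have the same degree $d$ as the approximants of $\beta$.*

*In both cases, $d$ is a proper divisor of $n$.*

*Proof.* The relation $\mathbb A(\pi,\tau)\le x$ means that the truncations of $\varTheta_\pi$, $\varTheta_\tau$ above level $x$ coincide ([9], 5.2). The degree of such a truncation is an invariant ([5], (8.11)). It divides $\deg\varTheta_\tau$, hence also $\mathrm{gr}(\tau)$. Every endo-class occurs in a cuspidal representation of its own degree, so (1) follows.

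In (2), the truncation of $\varTheta_\pi$ has degree $n$ for $x<r_\beta/e_\mathfrak a$. At $x=r_\beta/e_\mathfrak a$ it has degree $d$. By (C1), it is then also the truncation of an endo-class of degree $d$. ∎

## 2. Polynomials in a simple element

In sections 2 and 3, $[\mathfrak a,m,0,\beta]$ is a simple stratum satisfying (1.3.1), and $E=F[\beta]$ has degree $n\ge2$. We take $V=E$, so that $v$ restricts to the normalized valuation of $E$. Put $e=e(E|F)$ and $r=r_\beta$.

The valuation of a linear map $T$ between valued spaces is $v(T)=\min_{z\ne0}\,(v(Tz)-v(z))$. A family of vectors is *orthogonal* if the valuation of any linear combination is the least of the valuations of its terms.

**2.1.** Let $\gamma$ be an approximant of $\beta$, with minimal polynomial $\phi$ of degree $d$. Put $K=F[\gamma]$ and $k=n/d$. The restriction of $v$ to $K$ is a valuation. Let $\ell_\gamma:K\to F$ give the coefficient of $\gamma^{d-1}$ in the power basis, and put $\mu=-v(\ell_\gamma)$. Choose $\kappa\in K$ with $v(\kappa)=\mu$.

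Fix polynomials $a_1,\dots,a_d$, of degree less than $d$, such that the $a_j(\gamma)$ form an orthogonal $F$-basis of $K$. For $h\in F[X]$ of degree at most $d$, define polynomials $h^{(j)}$ by
$$\frac{h(X)-h(Y)}{X-Y}=\sum_ja_j(X)\,h^{(j)}(Y).$$
For any $\alpha\in A$, one checks on monomials that
$$h(\alpha)-h(\gamma)=\sum_ja_j(\alpha)\,(\alpha-\gamma)\,h^{(j)}(\gamma).\tag{2.1.1}$$

**Lemma.**

1. *If $\deg h<d$, then $v\big(a_j(\gamma)h^{(j)}(\gamma)\big)\ge v(h(\gamma))+r_\gamma$ for all $j$.*
2. *We have $v\big(a_j(\gamma)\phi^{(j)}(\gamma)\big)\ge\mu$ for all $j$. The map*
$$s_\gamma(a)=\kappa^{-1}\sum_ja_j(\gamma)\,a\,\phi^{(j)}(\gamma),\qquad a\in A,$$
*is a tame corestriction relative to $K/F$.*

*Proof.* The case $d=1$ is trivial. In general, define $T_h\in\mathrm{End}_F(K)$ by
$$T_h(z)=\sum_ja_j(\gamma)\,\ell_\gamma\big(h^{(j)}(\gamma)z\big).$$
By orthogonality, $v(T_h)=\min_jv\big(a_j(\gamma)h^{(j)}(\gamma)\big)-\mu$. Also
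$$(\gamma T_h-T_h\gamma)(z)=h(\gamma)\ell_\gamma(z)-\ell_\gamma(h(\gamma)z),$$
so this commutator has valuation at least $v(h(\gamma))-\mu$. Apply (S1) in $\mathrm{End}_F(K)$. It shows that $T_h$ is the sum of an element of $K$ and a map of valuation at least $v(h(\gamma))-\mu+r_\gamma$. If $\deg h<d$, then $T_h(1)=0$, so the element of $K$ obeys the same bound. This proves (1).

The map $T_\phi$ commutes with $\gamma$ and fixes $1$. Thus
$$\sum_ja_j(\gamma)\,\ell_\gamma\big(\phi^{(j)}(\gamma)z\big)=z,\qquad z\in K,\tag{2.1.2}$$
which gives the inequality in (2).

The map $\kappa s_\gamma$ takes values in the centralizer $B$ of $K$, and is a $(B,B)$-bimodule homomorphism. A $K$-basis of $V$, adapted to a given $\mathfrak o_K$-lattice chain, identifies $A$ with $\mathrm M_k(\mathrm{End}_FK)$. Then $\kappa s_\gamma$ acts entry by entry. By (2.1.2), it sends the map $z\mapsto a\ell_\gamma(bz)$, of valuation $v(ab)-\mu$, to $ab$. Hence $s_\gamma$ maps each $K$-pure hereditary order onto its intersection with $B$, as required. ∎

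**2.2.** Let $y$ be as in (S2), for this $s_\gamma$. Put $x=\phi(\beta)$ and $w=\mu-r$.

**Proposition.**

1. *If $\alpha\in\gamma+\mathfrak p^{-r}$ and $h\ne0$ has degree less than $d$, then $h(\alpha)\in h(\gamma)\,U_\mathfrak a^{r_\gamma-r}$.*
2. *We have $x\in\kappa y\,U^1_\mathfrak a$. If $h_0,\dots,h_{k-1}$ have degree less than $d$, then*
$$v\Big(\sum_{i<k}h_i(\beta)x^i\Big)=\min_i\big(v(h_i(\gamma))+iw\big).\tag{2.2.1}$$

*Proof.* Put $u=\min_j\big(v(a_j(\alpha))-v(a_j(\gamma))\big)$. By (2.1.1) and the lemma,
$$v(h(\alpha)-h(\gamma))\ge v(h(\gamma))+u+r_\gamma-r.$$
Since $r_\gamma>r$, the cases $h=a_j$ give $u\ge\min\{0,u+1\}$. So $u\ge0$, and (1) follows.

Now take $h=\phi$ and $\alpha=\beta$ in (2.1.1). By (1), we get $x\equiv\kappa s_\gamma(\beta-\gamma)\equiv\kappa y$ modulo $\mathfrak p^{w+1}$. Therefore $h_i(\beta)x^i\in h_i(\gamma)\kappa^iy^i\,U^1_\mathfrak a$. As $y$ is minimal of degree $k$ over $K$, the elements $1,y,\dots,y^{k-1}$ are orthogonal over $K$. This gives (2.2.1). ∎

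**2.3.** Put $V^i=\{h(\beta)x^i:\deg h<d\}$, for $0\le i<k$. By (2.2.1), the decomposition $V=\bigoplus V^i$ splits each $\mathfrak a$-lattice. Call $\gamma$ *adapted* if it acts on each $V^i$ by
$$h(\beta)x^i\longmapsto(Xh\bmod\phi)(\beta)\,x^i.\tag{2.3.1}$$
Call a polynomial *admissible* if it is the minimal polynomial of an approximant of $\beta$.

**Lemma.**

1. *Every admissible polynomial is the minimal polynomial of an adapted approximant.*
2. *If $\deg h<d$ and $v(h(\beta))\ge w$, then $\phi+h$ is admissible.*

*Proof.* Let $\gamma'$ be the operator defined by (2.3.1). It has minimal polynomial $\phi$, and $F[\gamma']^\times$ normalizes $\mathfrak a$ by (2.2.1). The operator $\beta-\gamma'$ sends $h(\beta)x^i$ to $\ell_\gamma(h(\gamma))\,x^{i+1}$. Its valuation is therefore at least $w-\mu=-r$. Now (S2) gives (1).

For (2), take $\gamma$ adapted, and so identify each $V^i$ with $K$. Let $\alpha$ act on each $V^i$ by $z\mapsto\gamma z-\ell_\gamma(z)h(\gamma)$. This is the companion operator of $\phi+h$, and $v(\alpha-\gamma)\ge w-\mu=-r$. By 2.2 Proposition (1), each non-zero polynomial in $\alpha$ of degree less than $d$ lies in $K^\times U^1_\mathfrak a$. So $F[\alpha]$ is a field of degree $d$ whose multiplicative group normalizes $\mathfrak a$. By (S2), $\alpha$ is an approximant. ∎

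**2.4.** The constant in Theorem A comes from the next result.

**Proposition.** *Let $t>4(k-1)e$ be an integer. Every element of $U^t_E$ is congruent, modulo $U_E^{t+1}$, to a product of elements*
$$f'(\beta)/f(\beta)\in U_E^{[t/2]+1},$$
*in which $f$ and $f'$ are admissible.*

*Proof.* Label representatives of $\Bbbk_F$ in $\mathfrak o_F$ by $0,\dots,q-1$. For $0\le i<k$, let $z_i\in\mathfrak o_F$ have the base $q$ digits of $i$ as the digits of its $\mathfrak p_F$-adic expansion. For fixed $i$ and $b\ge1$, at most $(k-1)/q^b$ indices $j\ne i$ satisfy $z_j\equiv z_i\pmod{\mathfrak p_F^b}$. Hence $v\big(\prod_{j\ne i}(z_i-z_j)\big)\le(k-1)e$.

Choose $c\in F$ with $w\le v(c)<w+e$. Put $c_i=cz_i$, $N(Y)=\prod_i(Y-c_i)$ and $L=2(k-1)e$. Then
$$v(x-c_i)=w,\qquad v(N'(c_i))\le(k-1)w+L,$$
the first relation following from (2.2.1).

Let $z\in\mathfrak p_E^t$. Write $zN(x)=R(x)$, where $R(Y)=\sum_{j<k}b_jY^j$ and $b_j\in V^0$. By (2.2.1), $v(b_j)+jw\ge t+kw$ for each $j$. Expansion in partial fractions gives
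$$z=\sum_i\frac{h_i(\beta)}{x-c_i},\qquad h_i(\beta)=\frac{R(c_i)}{N'(c_i)}\in V^0.$$
Here $v(h_i(\beta))\ge t+w-L$. Each summand thus has valuation at least $t-L>t/2$, and
$$1+z\equiv\prod_i\frac{x-c_i+h_i(\beta)}{x-c_i}\pmod{\mathfrak p_E^{t+1}}.$$
The polynomials $\phi-c_i$ and $\phi-c_i+h_i$ are admissible, by 2.3 Lemma. ∎

## 3. Two representations on one Kirillov space

Fix $\theta\in\mathcal C(\mathfrak a,0,\beta)$. Abbreviate $H^i=H^i(\beta)$, $J^i=J^i(\beta)$ and $\mathbf J=E^\times J^1$. Let $\pi$ be a cuspidal representation of $G$ containing $\theta$. Then $\pi=c\text{-}\mathrm{Ind}_{\mathbf J}^G\Lambda$, where $\Lambda$ extends the unique irreducible representation of $J^1$ containing $\theta$ ([11], Chapters 5 and 6).

**3.1.** Use the basis $1,\beta,\dots,\beta^{n-1}$ of $V$. Let $\ell$ be the last coordinate, and let $P=\{g\in G:\ell\circ g=\ell\}$ be the mirabolic subgroup. Let $U$ be the group of upper triangular unipotent matrices. The matrix of $\beta$ is a companion matrix, so $\psi_\beta$ restricts on $U$ to the standard non-degenerate character $\psi_U(u)=\psi(\sum u_{i,i+1})$.

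The group $E^\times$ acts simply transitively on the non-zero linear forms on $V$. Thus $G=PE^\times=E^\times P$ and $P\cap E^\times=1$. Since $v(\ell\circ b)=v(\ell)+v(b)$ for $b\in E$, both factors of an element of $U^i_\mathfrak a$ lie in $U^i_\mathfrak a$. Put $Q=J^1\cap P$. Using (C1), we find
$$H^i=U^i_E\,(H^i\cap P),\quad H^1\cap P\subset H^{r_+},\quad \mathbf J=E^\times Q,\quad Q\subset J^{r_-}.\tag{3.1.1}$$
Moreover, $H^i/H^{i+1}$ is the direct product of the images of $U^i_E$ and $H^i\cap P$. These statements remain true, for the same $P$, when $\beta$ is replaced by the element of any other simple stratum on $\mathfrak a$ of the same kind.

**Lemma.** *The characters $\theta$ and $\psi_U$ agree on $H^1\cap U$.*

*Proof.* We use induction on $n$, the assertion being empty in degree one. Take an adapted approximant $\gamma$. By (3.1.1), $H^1\cap U\subset H^{r_+}$. On $H^{r_+}$ we have $\theta=\theta_0\psi_{\beta-\gamma}$, for some $\theta_0\in\mathcal C(\mathfrak a,0,\gamma)$.

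An element $u\in H^1\cap U$ is block triangular for $V=\bigoplus V^i$. Let $u_i$ be its diagonal blocks. By (C5), $\theta_0(u)=\prod\theta_0(u_i)$. Under $V^i\cong K$, the flag induced on $V^i$ is that of the basis $1,\gamma,\dots,\gamma^{d-1}$. So, by induction, $\theta_0(u_i)=\psi_\gamma(u_i)$. As $\gamma$ is block diagonal, we get $\theta_0(u)=\psi_\gamma(u)$, whence $\theta(u)=\psi_\beta(u)$. ∎

**3.2.** The representation $\mathcal K=c\text{-}\mathrm{Ind}_U^P\psi_U$ of $P$ is irreducible. Each cuspidal representation of $G$ has a unique realization on $\mathcal K$ extending the action of $P$, and evaluation at $1$ is then a Whittaker functional $\lambda$ [16]. We always use these realizations. Let $\mathcal K_\theta$ be the subspace of $\mathcal K$ on which $H^1\cap P$ acts by $\theta$.

**Proposition.** *The space $\mathcal K_\theta$ is irreducible under $Q$. It is stable under $\pi(\mathbf J)$ and affords $\Lambda$. Its elements are supported in $UQ$, and $\lambda$ does not vanish on it.*

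*Proof.* We have $J^1=H^1Q$. So any representation of $Q$ on which $H^1\cap P$ acts by $\theta$ extends to one of $J^1$ on which $H^1$ acts by $\theta$. Hence $\Lambda|Q$ is the unique irreducible representation of $Q$ containing $\theta|H^1\cap P$.

Since $G=\mathbf JP$ and $\mathbf J\cap P=Q$, we have $\pi|P=c\text{-}\mathrm{Ind}_Q^P\Lambda$. This is irreducible, so $\Lambda|Q$ occurs in it exactly once. The first two assertions follow.

By 3.1 Lemma, the function $uh\mapsto\psi_U(u)\theta(h)$ on $U(H^1\cap P)$ is well defined. Extended by zero, it lies in $\mathcal K_\theta$. Its $Q$-translates span $\mathcal K_\theta$, which gives the remaining assertions. ∎

**3.3.** For an integer $t\geq0$, put $M_t=(H^1\cap P)H^{t+1}$.

**Lemma.** *Let $0\le t<r$. A representation $\pi'$ of $G$ containing $\theta|H^{t+1}$ also contains $\theta|M_t$.*

*Proof.* If $t<r_+$, then $M_t=H^{t+1}$. Otherwise we show, by descending induction on $i$ from $t+1$ to $r_+$, that $\pi'$ contains a character of $H^i$ agreeing with $\theta$ on $H^{t+1}$ and on $H^i\cap P$.

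Suppose we have such a character of $H^{i+1}$. Since $2i>r$, the commutators of $H^i$ lie in $H^{t+1}\cap\mathrm{Ker}\,\theta$. So the character extends to a character $\theta\zeta$ of $H^i$ occurring in $\pi'$. Here $\zeta$ is trivial on $H^{t+1}$ and on $H^{i+1}\cap P$.

By 3.1, there is a character $\xi$ of $H^i/H^{i+1}$ that is trivial on $U^i_E$ and equals $\zeta^{-1}$ on $H^i\cap P$. By (C3), some $g\in U_\mathfrak a^{r-i}$ normalizes $H^i$ and carries $\theta$ to $\theta\xi$. This element fixes $\zeta$, because $[g,H^i]\subset H^r\subset H^{t+1}$. Thus $\pi'$ contains $\theta\xi\zeta$, which has the required properties. ∎

The proof uses only (C3) and the decompositions of 3.1. It does not require $\beta$ to be a companion matrix.

**3.4.** We also need the boundary case $t=r$.

**Proposition.** *Let $\pi'$ be a cuspidal representation of $G$ with $\delta(\pi')=\delta(\pi)$ and $\mathbb A(\pi,\pi')\le\delta(\pi)$. Then $t=e\,\mathbb A(\pi,\pi')$ is an integer, and $\pi'$ contains $\theta|M_t$. If $t>0$, then $\pi'$ does not contain $\theta|H^t$.*

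*Proof.* Let $\theta'\in\mathcal C(\mathfrak a',0,\beta')$ occur in $\pi'$. By 1.3 Lemma, $\beta'$ has degree $n$. Take an adapted approximant $\gamma$ of $\beta$.

Since $y$ is minimal over $K$, the integer $e/e(K|F)$ is the denominator of $e(K|F)\,\delta(\pi)$. The integer $e(K|F)$ is an invariant of the truncation at $\delta(\pi)$ ([5], (8.11)), and $\pi$, $\pi'$ share that truncation. So $F[\beta']/F$ has ramification index $e$, and we may take $\mathfrak a'=\mathfrak a$.

By the definition of $\mathbb A$, the number $t$ is now an integer, and we may assume that $\theta'=\theta$ on $H^{t+1}$. If $t>0$, the restrictions of $\theta$ and $\theta'$ to level $t$ do not intertwine, so $\pi'$ cannot contain $\theta|H^t$. In view of 3.3 Lemma, it remains to treat the case $t=r$.

Put $c=\beta-\gamma$, and write $\theta=\theta_0\psi_c$ on $H^{r_+}$. By (C4), $\theta'=\theta_0\psi_{c'}$ on $H^r$, for some $c'\in\mathfrak p^{-r}$. Put $y_1=s_\gamma(c)$ and $y_2=s_\gamma(c')$. Each is congruent, modulo $\mathfrak p^{1-r}$, to a minimal element of degree $k$ over $K$, of valuation $-r$. So, for $j=1,2$, the vectors $y_j^i(1)$, $0\le i<k$, form an orthogonal $K$-basis of $V$, with valuations $-ri$.

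The $K$-linear map taking the second basis to the first lies in $\mathfrak b_\gamma^\times$, and so fixes $\theta_0$. Conjugating $\theta'$ by it, we may assume that the two bases coincide. For $i<k-1$, the operator $c$ maps $V^i$ to $V^{i+1}$. By 2.1 Lemma (2), so does $y_1$. Thus $y_1^i(1)$ spans $V^i$ over $K$, and $y_2-y_1$ annihilates $V^0,\dots,V^{k-2}$.

For $z_0\in V$, consider the operator $b:z\mapsto\ell(z)z_0$. The form $\ell$ annihilates $V^0,\dots,V^{k-2}$ and equals $\ell_\gamma$ on $V^{k-1}\cong K$. By (2.1.2), $\kappa s_\gamma(b)$ is the $K$-linear map that annihilates $V^0,\dots,V^{k-2}$ and sends $x^{k-1}$ to $z_0$. It follows that
$$v(s_\gamma(b))=v(z_0)-(k-1)w-\mu=v(b).$$
We may therefore choose $z_0$ so that $s_\gamma(b)=y_2-y_1$ and $b\in\mathfrak p^{-r}$.

Now $s_\gamma(c+b)=s_\gamma(c')$. By (C3), applied to $\gamma$, the representation $\pi'$ contains the character $\theta_0\psi_{c+b}=\theta\psi_b$ of $H^r$. By (S3), $[\mathfrak a,m,0,\beta+b]$ is simple of degree $n$, with $r_{\beta+b}=r$. By (C1), the character $\theta\psi_b$ of $H^{r_+}$ is simple for this stratum.

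Apply 3.3 Lemma to $\beta+b$, with $r-1$ in place of $t$. It shows that $\pi'$ contains the restriction of $\theta\psi_b$ to $(H^{r_+}\cap P)H^r$. This group contains $M_r$. The function $\psi_b$ is trivial on $P$ and on $H^{r+1}$, so the result follows. ∎

**3.5. Corollary.** *In the situation of 3.4 Proposition, $\pi'(H^{[t/2]+1})$ preserves $\mathcal K_\theta$ and acts on it by a character. This character agrees with $\theta$ on $H^{t+1}$ and on $H^{[t/2]+1}\cap P$.*

*Proof.* The $\theta$-isotypic space of $\pi'|M_t$ is non-zero, stable under $Q$, and contained in $\mathcal K_\theta$. So it equals $\mathcal K_\theta$.

Let $h\in H^{[t/2]+1}$. Since $Q\subset J^{r_-}$ and $t\le r$, we have $[h,Q]\subset H^{t+1}$. These commutators lie in $\mathrm{Ker}\,\theta$, because $Q$ fixes $\theta$. In particular, $h$ normalizes $M_t$ and $\theta|M_t$. So $\pi'(h)$ preserves $\mathcal K_\theta$ and commutes there with $Q$. Schur's Lemma gives the result. ∎

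## 4. Comparison of local constants

We bring in the functional equation and prove Theorem A.

**4.1.** For $1\le j<n$, embed $G_j=\mathrm{GL}_j(F)$ in the upper left corner of $\mathrm{GL}_n(F)$. Put $U_j=U\cap G_j$ and
$$\mathbf w_j=\begin{pmatrix}0&1_{n-j}\\1_j&0\end{pmatrix}.$$
Let $\pi,\pi'$ be cuspidal representations of $G$. For $\xi\in\mathcal K$, put $W_\xi(g)=\lambda(\pi(g)\xi)$ and $W'_\xi(g)=\lambda(\pi'(g)\xi)$. These functions agree on $P$.

Let $\tau$ be an irreducible generic representation of $G_j$, and let $W_\tau$ lie in its $\psi^{-1}$-Whittaker model. Write $\Gamma(\pi\times\tau)$ for the gamma factor. It equals $\varepsilon(\pi\times\tau)$ when $\tau$ is cuspidal. The functional equation of [20], 2.7, reads
$$\int_{U_j\backslash G_j}W_\xi(\mathbf w_jh)\,W_\tau(h)\,|\det h|^{s-1+\frac{n-j}2}\,dh$$
$$=\pm\,\Gamma(\pi\times\tau)\iint W_\xi\begin{pmatrix}h&&\\z&1_{n-j-1}&\\&&1\end{pmatrix}W_\tau(h)\,|\det h|^{s-\frac{n-j}2}\,dz\,dh.\tag{4.1.1}$$
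The sign depends only on $n$ and $\tau$. The double integral involves only $W_\xi|P$, and it is non-zero for suitable $\xi$ and $W_\tau$.

Put
$$D_\xi(h)=W_\xi(\mathbf w_jh)-W'_\xi(\mathbf w_jh),\qquad h\in G_j.$$
Since $\pi$ and $\pi'$ are cuspidal, $D_\xi$ has compact support modulo $U_j$. If $\Gamma(\pi\times\tau)=\Gamma(\pi'\times\tau)$, then (4.1.1) shows that $D_\xi$ is orthogonal to the Whittaker model of $\tau$. If $D_\xi$ is orthogonal to the Whittaker model of every irreducible generic $\tau$, then $D_\xi=0$ ([19], section 3).

**4.2.** Let $\pi$ be as in section 3, and let $\pi'$ be any cuspidal representation of $G$.

**Proposition.** *Suppose $\varepsilon(\pi\times\check\tau)=\varepsilon(\pi'\times\check\tau)$ for all neighbours $\tau$ of $\pi$. Then*
$$W_\xi\big(f(\beta)^{-1}\big)=W'_\xi\big(f(\beta)^{-1}\big),$$
*for all $\xi\in\mathcal K_\theta$ and all admissible polynomials $f$.*

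*Proof.* By 2.3 Lemma, we may take $f=\phi$ and $\gamma$ adapted. Use the basis $\beta^jx^i$, $0\le j<d$, $0\le i<k$, ordered by degree in $\beta$. It differs from the power basis by an element of $U$, so $P$, $U$ and $\psi_U$ are unchanged. In this basis, $G_d=\mathrm{Aut}_F(V^0)\subset P$. The operator $x^{-1}$ sends the last $n-d$ basis vectors to the first $n-d$, so
$$x^{-1}=\begin{pmatrix}*&1_{n-d}\\ *&0\end{pmatrix}\in U\,\mathbf w_d\,G_d.$$
It is therefore enough to prove that the function $D_\xi$ on $G_d$ is zero.

Let $\vartheta$ be the restriction of $\theta$ to $H^{r+1}\cap G_d$. By (C1) and (C5), it is the transfer to $V^0$ of $\theta|H^{r+1}\in\mathcal C(\mathfrak a,r,\gamma)$. The group $H^{r+1}\cap G_d$ lies in $H^1\cap P$, so $D_\xi$ transforms on the right by $\vartheta$.

Let $\tau$ be an irreducible generic representation of $G_d$. If $\tau$ does not contain $\vartheta$, then $D_\xi$ is orthogonal to the Whittaker model of $\check\tau$. If $\tau$ contains $\vartheta$, then (C2) shows that $\tau$ is cuspidal and $\mathbb A(\pi,\tau)\le r/e$. So $\tau$ is a neighbour of $\pi$, and the same orthogonality follows from the hypothesis. Hence $D_\xi=0$. ∎

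**4.3. Proof of Theorem A.** Equal local constants have equal exponents. By (1), applied with $\varPhi_\tau$, we get $\mathbb A(\pi,\tau)=\mathbb A(\pi',\tau)$ for each neighbour $\tau$ of $\pi$ or $\pi'$. Hence $\delta(\pi)=\delta(\pi')$. The ultrametric inequality gives $\mathbb A(\pi,\pi')\le\delta(\pi)$, and then shows that $\pi$, $\pi'$ have the same neighbours. If $\delta(\pi)=0$, there is nothing more to prove.

Otherwise we are in the situation of 3.4. Put $t=e\,\mathbb A(\pi,\pi')$, and suppose that $t>4(k-1)e$. Let $\theta'$ be the character by which $\pi'(H^{[t/2]+1})$ acts on $\mathcal K_\theta$ (3.5).

Let $f,f'$ be admissible, with $u=f'(\beta)/f(\beta)\in U_E^{[t/2]+1}$. By 3.2 Proposition, there exists $\xi\in\mathcal K_\theta$ with $W_\xi(f(\beta)^{-1})\ne0$. We have
$$W_\xi(f'(\beta)^{-1})=\theta(u)^{-1}W_\xi(f(\beta)^{-1}),\qquad W'_\xi(f'(\beta)^{-1})=\theta'(u)^{-1}W'_\xi(f(\beta)^{-1}).$$
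So 4.2 Proposition gives $\theta'(u)=\theta(u)$.

By 2.4 Proposition, $\theta'$ now agrees with $\theta$ on $U^t_E$. It also agrees with $\theta$ on $H^t\cap P$, hence on $H^t$. Thus $\pi'$ contains $\theta|H^t$, contrary to 3.4 Proposition. We conclude that $\mathbb A(\pi,\pi')\le4(k-1)$.

Put $\Delta=\Delta({}^L\pi,{}^L\pi')$. The function $\varPhi_\pi$ has slope $1/n$ on $(0,\delta(\pi))$, so (1) gives
$$n^{-2}\Delta\le\varSigma_\pi(\Delta)-\varSigma_\pi(0)=n^{-1}\mathbb A(\pi,\pi').$$
Thus $\Delta<4n^2/d$. The two parameters are irreducible, of the same dimension, and have a common component on the normal subgroup $\mathcal W_F^{4n^2/d}$. Their restrictions to it are therefore equivalent. ∎

The Corollary follows at once when $n$ is prime. In the other case, $\sigma$ and $\sigma'$ have the same Swan exponent, prime to $n$. The corresponding strata, before twisting, are then given by minimal elements of degree $n$. So the neighbours are again characters.

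## 5. Tame base field extension

**5.1. Proof of Theorem B.** Put $\Delta=\Delta(\sigma,\sigma')$. We have $\mathcal W_T^{e(T|F)x}=\mathcal W_F^x$ for $x>0$. So Theorem A over $T$ gives $\Delta<4n^2/e(T|F)\le n^{-2}$. Writing $\sigma={}^L\pi$, we get from (1)
$$0\le\mathrm{sw}(\check\sigma\otimes\sigma')-\mathrm{sw}(\check\sigma\otimes\sigma)=n^2\big(\varSigma_\pi(\Delta)-\varSigma_\pi(0)\big)\le n^2\Delta<1.$$
The difference of Swan exponents is an integer, so it vanishes. Hence $\Delta=0$. ∎

**5.2.** To recover the tame part of a representation, we return to the notation of section 3. Let $\chi$ be a character of $E^\times$ trivial on $U_E^{r_-}$. View it as a character of $\mathbf J$ trivial on $J^{r_-}$. Then $\chi\theta$ is again a simple character, and $\pi_\chi=c\text{-}\mathrm{Ind}_{\mathbf J}^G(\chi\otimes\Lambda)$ is cuspidal.

**Proposition.** *Let $1\le j<n$. The following are equivalent.*

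1. *$\Gamma(\pi\times\tau)=\Gamma(\pi_\chi\times\tau)$ for all irreducible generic representations $\tau$ of $G_j$.*
2. *$\chi(f(\beta))=1$ for all monic $f\in F[X]$ of degree $j$.*

*Proof.* Take $\pi'=\pi_\chi$ in 4.1. The character $\chi$ is trivial on $Q$. So 3.2 Proposition and Schur's Lemma show that $\pi'(g)=\chi(g)\pi(g)$ on $\mathcal K_\theta$, for $g\in\mathbf J$. Let $\xi\in\mathcal K_\theta$. Since $G=PE^\times$, the functions $W_\xi$ and $W'_\xi$ are supported in $UQE^\times=UE^\times Q$. On $UaQ$, $a\in E^\times$, we have $W'_\xi=\chi(a)W_\xi$.

An element $g$ lies in $U\mathbf w_jP$ exactly when $\ell\circ g^{-1}$ vanishes on $\beta^i$ for $0\le i<n-j-1$ and takes the value $1$ on $\beta^{n-j-1}$. For $a\in E^\times$, this says that $a^{-1}=f(\beta)$, with $f$ monic of degree $j$.

Consequently, (2) is equivalent to the equality $W_\xi=W'_\xi$ on $U\mathbf w_jP$, for all $\xi\in\mathcal K_\theta$. Since $\mathcal K_\theta$ generates $\mathcal K$ under $P$, we may equally let $\xi$ range over $\mathcal K$. By 4.1, that condition is equivalent to (1). ∎

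**5.3.** For $0\le j<n$, let $\mathcal D_j$ be the subgroup of $E^\times$ generated by $U^1_E$ and the elements $f(\beta)$, with $f\neq0$ of degree at most $j$. Thus $\mathcal D_{n-1}=E^\times$.

**Lemma.** *Suppose $q>n^2$. If $1\le j<n$ and $j$ does not divide $n$, then $\mathcal D_j=\mathcal D_{j-1}$.*

*Proof.* By 2.2 Proposition, the rule $h(\gamma)\mapsto h(\beta)$, for $\deg h<d$, embeds $K^\times/U^1_K$ in $E^\times/U^1_E$. The case $j<d$ therefore follows by induction on $n$.

Put $e'=e/e(K|F)$. Then $de'$ divides $n$, $v(K^\times)=e'\mathbb Z$, and $w$ is prime to $e'$. If $\deg f<de'$, the terms $h_i(\beta)x^i$ in the expansion of $f(\beta)$ have distinct valuations. So $\mathcal D_j=\mathcal D_d$ for $d\le j<de'$.

It remains to show that $\mathcal D_{de'}=E^\times$ when $de'<n$. Choose $h_0$, of degree less than $d$, with $v(h_0(\beta))=e'w$. Since $y$ is minimal, the residue class $\zeta$ of $x^{e'}/h_0(\beta)$ generates $\Bbbk_E$ over $\Bbbk_K$. The polynomials $\phi^{e'}-h$, $\deg h<d$, show that $\mathcal D_{de'}/U^1_E$ contains $\zeta-a$ for every $a\in\Bbbk_K$.

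For a non-trivial character $\omega$ of $\Bbbk_E^\times$, Katz's estimate [22] gives
$$\Big|\sum_{a\in\Bbbk_K}\omega(\zeta-a)\Big|\le\big([\Bbbk_E:\Bbbk_K]-1\big)\,|\Bbbk_K|^{1/2}<|\Bbbk_K|.$$
So the elements $\zeta-a$ generate $\Bbbk_E^\times$. Finally, $\mathcal D_{de'}$ contains elements of the coprime valuations $e'$ and $w$. ∎

**5.4. Proposition.** *Suppose $q>4n^2$. Let $\pi,\pi'$ be cuspidal of degree $n\geq2$, with the same endo-class. If $\varepsilon(\pi\times\tau)=\varepsilon(\pi'\times\tau)$ for all cuspidal $\tau$ of degree properly dividing $n$, then $\pi\cong\pi'$.*

*Proof.* Twisting by highly ramified characters shows that $\pi$ and $\pi'$ have the same central character ([21], Corollary 2.7).

Suppose first that $\deg\varTheta_\pi=n$. Then $\pi'=\pi_\chi$, for a character $\chi$ of $E^\times$ trivial on $F^\times U^1_E=\mathcal D_0$. Assume that $\chi$ is trivial on $\mathcal D_{j-1}$, where $j<n$. If $j$ does not divide $n$, then $\chi$ is trivial on $\mathcal D_j$ by 5.3 Lemma. Suppose that $j$ divides $n$. By 5.2 Proposition, the gamma factors of $\pi$ and $\pi'$ agree in all degrees less than $j$. By hypothesis and multiplicativity [20], they agree for all generic representations of $G_j$. So 5.2 Proposition shows that $\chi$ is trivial on $\mathcal D_j$. By induction, $\chi=1$.

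Now suppose that $d=\deg\varTheta_\pi<n$. We use the Clifford theory of [8], section 1. There is a tame extension $L/F$ and a representation $\rho$ of $\mathcal W_L$, irreducible on $\mathcal P_F$, with the following properties. The group $\mathcal W_L$ is the stabilizer of $\rho|\mathcal P_F$. The map $\nu\mapsto\mathrm{Ind}_{L/F}(\rho\otimes\nu)$ is a bijection from the irreducible tame representations of $\mathcal W_L$ to the parameters of cuspidal representations of endo-class $\varTheta_\pi$. In particular, $\mathrm{Ind}_{L/F}\rho$ has dimension $d$. Let $\nu,\nu'$ correspond to $\pi,\pi'$, and put $\chi=\det\nu'/\det\nu$.

We recall a theorem of Deligne and Henniart ([15], 4.6). If a representation $X$ of $\mathcal W_L$ has no $\mathcal P_F$-fixed vector, there exists $g_X\in L^\times$ such that
$$\varepsilon(X\otimes Y)=\det Y(g_X)\,\varepsilon(X)^{\dim Y}\tag{5.4.1}$$
for all tame $Y$.

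Take $X=\rho\otimes\tau_L$, where $\tau$ is irreducible of dimension properly dividing $d$. By inductivity of local constants and the hypothesis, $\chi(g_X)=1$. So $\mathrm{Ind}_{L/F}\rho$ and $\mathrm{Ind}_{L/F}(\rho\otimes\chi)$ have the same constants against all such $\tau$. If $d>1$, the first case now gives $\chi=1$. If $d=1$, this follows from the equality of central characters.

Next take $\tau=\mathrm{Ind}_{L/F}(\check\rho\otimes\omega)$, for a tame character $\omega$ of $\mathcal W_L$. It has dimension $d$. We have $\rho\otimes\tau_L=\omega\oplus X$, where $X$ has no $\mathcal P_F$-fixed vector. The hypothesis and (5.4.1) yield
$$\varepsilon(\nu\otimes\omega)=\varepsilon(\nu'\otimes\omega).$$

The representations $\nu,\nu'$ are induced from tame characters of the unramified extension $L'/L$ of degree $k=n/d$. These give two characters of $\Bbbk_{L'}^\times$ whose Gauss sums agree after every twist by a character of $\Bbbk_L^\times$. Yun's theorem ([25], Appendix) states that two such characters are conjugate over $\Bbbk_L$, provided that $k-1<(|\Bbbk_L|-1)/(2|\Bbbk_L|^{1/2})$. This condition holds, since $q>4n^2$.

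So $\nu'$ is the twist of $\nu$ by an unramified character. As $\chi=1$, that character has order dividing $k$, and so fixes $\nu$. Hence $\nu'\cong\nu$. ∎

**5.5. Proof of Theorem C.** The case $T=F$, $\dim\tau=1$, gives $\det\sigma=\det\sigma'$. After a common unramified twist, both representations factor through a finite Galois group $\mathrm{Gal}(M/F)$.

Choose a tame extension $T/F$, of degree prime to $pn[M:F]$, with $e(T|F)\ge4n^4$ and $|\Bbbk_T|>4n^2$. The group $\mathcal W_T$ maps onto $\mathrm{Gal}(M/F)$. So $\sigma_T$ and $\sigma'_T$ are irreducible, and it is enough to prove that they are equivalent. By Theorem B, they agree on $\mathcal P_F=\mathcal P_T$. Now apply 5.4 Proposition over $T$. ∎

*Remark.* Suppose that $\mathrm{sw}(\sigma)$ is prime to $n$. The same then holds over $T$, the neighbours are characters, and $\mathcal D_1=E^\times$. In this case, Theorem C needs only twists by characters, for any $n$.

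## 6. Sharpness

We end with two examples, both based on 5.2 Proposition. Let $1\le t<r/2$, and let $\chi$ be a character of $E^\times$ that is trivial on $U_E^{t+1}$ but not on $U^t_E$. An element intertwining $\theta$ with $\chi\theta$ on $H^t$ lies in $\mathbf J$, by (C2), and so fixes $\theta$. There is therefore no such element, and
$$\mathbb A(\pi,\pi_\chi)=t/e.$$

**6.1.** Suppose $d>1$, and let $t<\min\{r/2,\,r_\gamma-r\}$. If $\Bbbk_E=\Bbbk_K$, assume also that $t\notin v(K^\times)$. By 2.2 Proposition, the non-zero elements $h(\beta)$, $\deg h<d$, form a subgroup of $E^\times/U_E^{t+1}$ that is the image of $K^\times$. This subgroup does not contain $U^t_E/U_E^{t+1}$.

We may thus choose $\chi$, as above, trivial on all these $h(\beta)$. Then $\pi$ and $\pi_\chi$ have the same local constants in every degree less than $d$. For fixed $n$ and $d$, the numbers $r$ and $r_\gamma-r$ can be arbitrarily large, and so can $\mathbb A(\pi,\pi_\chi)$. The degree $d$ in Theorem A cannot be lowered.

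**6.2.** Let $n=2a+1\ge5$. Let $E=F[z]$, where $z^n=\varpi$ is a prime element of $F$. Take the minimal element $\beta=z^a\varpi^{-N}$, with $N$ large. Adding a scalar to achieve (1.3.1) does not change the set of monic linear polynomials in $\beta$.

Put $R=\mathfrak o_F[z^a,z^{a+1}]$. Every element $\beta-c$, $c\in F$, lies in $\langle z\rangle R^\times$. Indeed, either $\beta/c\in z^a\mathfrak o_F$ or $c/\beta\in z^{a+1}\mathfrak o_F$.

The valuations of the non-zero elements of $R$ form the monoid generated by $a$ and $a+1$. The largest integer outside it is $t=a^2-a-1$. So there is a character $\chi$ of $E^\times/\langle z\rangle R^\times$ that is trivial on $U_E^{t+1}$ but not on $U^t_E$. The representations $\pi$ and $\pi_\chi$ have the same local constants against all characters, and
$$\mathbb A(\pi,\pi_\chi)=\frac{n^2-4n-1}{4n}.$$
For $d=1$, the bound $4(n-1)$ of Theorem A thus has the correct order of magnitude.
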